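# Endpoint Hölder regularity for the Bernoulli problem with unbounded jumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Snelson and Teixeira proved that two-phase Bernoulli minimizers with measurable coefficients and a weak-$L^q$ weight are Hölder continuous, with an arbitrarily small loss from the De Giorgi–Nash exponent. We reach the optimal exponent. The only exception is for sign-changing minimizers, at one resonant value of $q$, in dimensions $d\ge3$; there the loss is reduced to one logarithm. To do this we prove that the optimal De Giorgi–Nash exponent is attained in every dimension. We also prove the estimate for individual operators, and show that in this form the logarithm is necessary, even for bounded weights.

## 1. Introduction

Let $d\ge2$, and let $\mathcal M$ be the class of measurable symmetric matrix fields with $0<\lambda I\le A\le\Lambda I$. Write $L_A=\operatorname{div}(A\nabla\,\cdot)$, and call weak solutions of $L_Ah=0$ *$A$-harmonic*. A *minimizer* is a function $u\in H^1(B_1)$ that minimizes
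$$J(u)=\int_{B_1}A\nabla u\cdot\nabla u+\varphi\,1_{\{u>0\}}$$
in $u+H^1_0(B_1)$. Interior estimates in other domains follow by scaling and covering.

Let $\alpha_0=\alpha_0(d,\Lambda/\lambda)$ be the supremum of the $\alpha\in(0,1]$ for which
$$[h]_{C^\alpha(B_{1/2})}\le C(\alpha,d,\lambda,\Lambda)\|h\|_{L^2(B_1)}\tag{1}$$
holds for all $A\in\mathcal M$ and all $A$-harmonic $h$.

### Previous results

Let $\varphi\in L^{q,\infty}$, $q>d/2$, and $\beta=1-d/(2q)$. The best result I know in this generality is that of Snelson and Teixeira [ST, Theorem 1]. Minimizers are $C^\beta$ if $\beta<\alpha_0$, and $C^{\alpha_0-\delta}$ for every small $\delta>0$ if $\beta\ge\alpha_0$. For $u\ge0$ they also prove growth of order $\beta$ at free boundary points.

For bounded weights, Lipschitz estimates are known under additional structure: for the Laplacian [ACF], for Hölder coefficients [DEST], at large scales in periodic media [AF], and for constant-coefficient systems [DHN].

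In the plane, $\alpha_0=\sqrt{\lambda/\Lambda}$ and (1) holds at $\alpha_0$ (Morrey; Piccinini–Spagnolo [PS]). Tortone [T] proved the matching Alt–Caffarelli–Friedman formula and proposed applying it to Bernoulli problems. For $d\ge3$, Guerra [G] showed that $\alpha_0$ is exponentially small in $\sqrt{\Lambda/\lambda}$. Its value is unknown, and I know of no earlier proof that (1) holds at $\alpha_0$.

### New results

**Theorem 1.** *Let $A\in\mathcal M$, $d/2<q\le\infty$ and $\varphi\in L^{q,\infty}(B_1)$. Put $\beta=1-d/(2q)$ and $\gamma=\min(\alpha_0,\beta)$. Every minimizer satisfies*
$$\|u\|_{C^{0,\gamma}(B_{1/2})}\le C(d,\lambda,\Lambda,q)\big(\|u\|_{L^2(B_1)}+\|\varphi\|_{L^{q,\infty}}^{1/2}\big),$$
*except possibly when $d\ge3$, $\beta=\alpha_0$ and $u$ changes sign. In that case the estimate holds with modulus of continuity $r^{\gamma}\log(2/r)$. For all $d,\lambda,\Lambda,q$, the estimate fails for every exponent larger than $\gamma$.*

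The estimate in [ST] is written without the additive term in $\varphi$. Section 5 shows that this term is needed.

The estimates in Theorem 1 follow from Theorems 2 and 3 below. Put
$$D(v;x,r)=\Big(r^{2-d}\int_{B_r(x)}|\nabla v|^2\Big)^{1/2}.$$
Say that $A$ satisfies $(H_\alpha)$ with constant $H$ if
$$D(h;x,s)\le H(s/r)^\alpha D(h;x,r)\qquad(0<s\le r)$$
for every ball $B_r(x)\subset B_1$ and every $A$-harmonic $h\in H^1(B_r(x))$. By the Caccioppoli, Poincaré and Morrey inequalities, this is equivalent to the scale-invariant form of (1) for $A$.

**Theorem 2.** *Every $A\in\mathcal M$ satisfies $(H_{\alpha_0})$ with $H=H(d,\lambda,\Lambda)$. Thus the supremum defining $\alpha_0$ is attained.*

**Theorem 3.** *Let $\alpha,\beta\in(0,1]$, and let $A\in\mathcal M$ satisfy $(H_\alpha)$. Let $\varphi$, of any sign, satisfy*
$$\int_{B_r(x)}|\varphi|\le M^2r^{d-2+2\beta}\qquad\text{for all }B_r(x)\subset B_1.\tag{2}$$
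*For a minimizer $u$, put $N=\|u\|_{L^2(B_1)}+M$ and $\gamma=\min(\alpha,\beta)$. Then $\|u\|_{C^{0,\gamma}(B_{1/2})}\le CN$ in each of these cases:*

1. *$\alpha\ne\beta$;*
2. *$u$ does not change sign;*
3. *$d=2$ and $\alpha=\alpha_0$.*

*In all cases, $|u(x)-u(y)|\le CN|x-y|^\gamma\log(2/|x-y|)$ on $B_{1/2}$. Here $C=C(d,\lambda,\Lambda,\alpha,\beta,H)$.*

Every $\varphi\in L^{q,\infty}$ satisfies (2) with $\beta=1-d/(2q)$ and $M^2=C\|\varphi\|_{L^{q,\infty}}$.

The logarithm in Theorem 3 is sharp.

**Theorem 4.** *Let $d\ge3$ and $\alpha\in(0,1]$. There are a uniformly elliptic $A$ satisfying $(H_\alpha)$, a weight $0\le\varphi\le C|x|^{2\alpha-2}$, and a minimizer $u$ such that*
$$u(0)=0,\qquad\limsup_{x\to0}\frac{u(x)}{|x|^\alpha\log(1/|x|)}>0.$$

This weight lies in $L^{q,\infty}$ with $1-d/(2q)=\alpha$. Taking $\alpha=1$, we see that Lipschitz estimates for $L_A$ and a bounded weight do not imply that two-phase minimizers are Lipschitz.

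Theorem 4 does not assert that $\alpha$ equals the exponent $\alpha_0$ of the ellipticity class of this $A$. Whether the logarithm is needed in the exceptional case of Theorem 1 therefore remains open.

We use standard elliptic theory [GT] freely. We write $\|\cdot\|_U$ for the $L^2(U)$ norm, omitting $U$ when $U=\mathbb R^d$. For $d\ge3$, $\dot H^1$ is the completion of $C_c^\infty(\mathbb R^d)$ in the norm $\|\nabla v\|$.

## 2. Proof of Theorem 2

The idea is to glue two nearly extremal media, losing only a constant factor. If the endpoint estimate failed, repeated gluing would produce an exponent below $\alpha_0$.

The case $d=2$ is [PS], and the case $\lambda=\Lambda$ is trivial. So let $d\ge3$, and normalize so that $\lambda<1<\Lambda$. In this section coefficients are defined on $\mathbb R^d$, extended by $I$ if necessary.

For $F\in L^2(\mathbb R^d;\mathbb R^d)$ let $T_AF=\nabla v$, where $v\in\dot H^1$ solves $L_Av=\operatorname{div}F$. The operator $T_A$ is self-adjoint, has norm at most $1/\lambda$, and satisfies
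$$T_{A'}-T_A=T_{A'}(A-A')T_A=T_A(A-A')T_{A'}.\tag{3}$$
Hence, if $A=A'$ outside $U$,
$$\|T_{A'}F-T_AF\|\le C\|T_AF\|_U,\qquad \|T_{A'}F\|_U\ge c\|T_AF\|_U.\tag{4}$$
The second inequality follows from the first with $A$ and $A'$ exchanged.

For $R\ge1$ define
$$\tau(R)=\sup_{A\in\mathcal M}\|1_{B_1}T_A1_{B_R^c}\|_{L^2\to L^2}.$$
This supremum is unchanged if the two sets are dilated by a common factor or exchanged.

We claim that $(H_\alpha)$ holds uniformly on $\mathcal M$ if and only if
$$\tau(R)\le CR^{-\alpha-(d-2)/2}.\tag{5}$$
If $F=0$ in $B_R$, then $T_AF$ is the gradient of an $A$-harmonic function there. This gives one direction.

Conversely, let $h\in H^1(B_R)$ be $A$-harmonic. Extend $h$ minus its mean to $\tilde h\in\dot H^1$ with $\|\nabla\tilde h\|\le C\|\nabla h\|_{B_R}$. Given $\psi\in\dot H^1$, choose $\tilde\psi\in\dot H^1$ equal to $\psi$ outside $B_R$ with $\|\nabla\tilde\psi\|\le C\|\nabla\psi\|_{B_R^c}$. Then
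$$\Big|\int A\nabla\tilde h\cdot\nabla\psi\Big|=\Big|\int A\nabla\tilde h\cdot\nabla\tilde\psi\Big|\le C\|\nabla h\|_{B_R}\|\nabla\psi\|_{B_R^c}.$$
By Riesz representation, $\nabla\tilde h=T_AF$ with $F=0$ in $B_R$ and $\|F\|\le C\|\nabla h\|_{B_R}$. So $\|\nabla h\|_{B_1}\le C\tau(R)\|\nabla h\|_{B_R}$, which proves the claim.

**Lemma 5.** *If $R\ge4$ and $\tau(R/2)\le K\tau(R)$, then $\tau(R^2)\ge c\,\tau(R)^2$, with $c=c(d,\lambda,\Lambda,K)>0$.*

*Proof.* Write $\tau=\tau(R)$. No constant below depends on $R$.

*Step 1: two nearly extremal media.* By the definition of $\tau$ and (4), there are $A_1,A_2\in\mathcal M$ and fields $F_1,F_2$ of norm one such that, with $E_i=T_{A_i}F_i$:

- $A_1=I$ in $B_1$, $F_1=0$ in $B_R$, and $\|E_1\|_{B_1}\ge c\tau$;
- $A_2=I$ outside $B_1$, $F_2=0$ outside $B_{1/R}$, and $\|E_2\|_{B_1^c}\ge c\tau$.

By hypothesis, $\|E_1\|_{B_2}$ and $\|E_2\|_{B_{1/2}^c}$ are at most $K\tau$. Meyers' theorem [Me] bounds the interior $L^p$ norm of the gradient of a solution by its $L^2$ norm, for some $p=p(d,\lambda,\Lambda)>2$. Thus $\|E_i\|_{L^p(B_{5/4}\setminus B_{3/4})}\le C\tau$. By Hölder's inequality, for a fixed small $\eta>0$,
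$$\|E_1\|_{B_{1-\eta}}\ge c\tau,\qquad\|E_2\|_{B_{1+\eta}^c}\ge c\tau.\tag{6}$$

The components of $E_1$ are harmonic in $B_1$. By (6) and interior estimates, there is a ball $B_\sigma(x_0)\subset B_1$, of fixed radius $\sigma$, on which $c\tau\le|E_1|\le C\tau$.

Expansion in spherical harmonics gives, for $s\ge1$,
$$\|E_2\|_{B_s^c}^2=\sum_{l\ge0}a_ls^{2-d-2l},\qquad a_l\ge0,\quad\sum a_l\le\tau^2.$$
By (6), $\sum_{l\le C}a_l\ge c\tau^2$. So, for $Q\ge2$ and $U=B_{2Q}\setminus B_Q$,
$$\|E_2\|_U\ge c_Q\tau,\qquad\|E_2\|_{B_s^c}\le s^{(2-d)/2}\tau.\tag{7}$$

*Step 2: gluing.* For $\varepsilon\le\sigma/(4Q)$ put
$$\tilde A_1=A_1(x_0+\varepsilon\,\cdot),\quad\tilde F_1=\varepsilon^{d/2}F_1(x_0+\varepsilon\,\cdot),\quad\tilde E_1=T_{\tilde A_1}\tilde F_1.$$
Then $\|\tilde F_1\|=1$, $\tilde F_1=0$ in $B_R$, and $|\tilde E_1|\asymp\varepsilon^{d/2}\tau$ in $B_{\sigma/\varepsilon}$.

Let $A=A_2$ in $B_1$ and $A=\tilde A_1$ elsewhere. Then $A=A_2$ throughout $B_{\sigma/\varepsilon}$. Put $X=T_A\tilde F_1$ and $Y=T_AF_2$. By (4) and (7),
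$$\|X-\tilde E_1\|\le C\varepsilon^{d/2}\tau,\qquad\|Y-E_2\|\le C\varepsilon^{(d-2)/2}\tau.$$
The fields $X-\tilde E_1$ and $Y$ are harmonic in $B_{4Q}\setminus\overline B_1$. Hence $|X-\tilde E_1|\le CQ^{-d/2}\varepsilon^{d/2}\tau$ and $|Y|\le C\tau$ on $U$.

Fix $Q$ large, and then $\varepsilon$ small. We obtain $|X|\asymp\tau$ on $U$ and $\|Y\|_U\ge c\tau$. Therefore $\int_U|X||Y|\ge c\tau^2$.

*Step 3: coupling.* Let $S$ be the symmetric part of $X\otimes Y/(|X||Y|)$ on $U\cap\{Y\ne0\}$, and zero elsewhere. Then $|S|\le1$, and $SX\cdot Y\ge\frac12|X||Y|$ on $U$. Since $A=I$ on $U$, we have $A+tS\in\mathcal M$ for small $t>0$. Applying (3) twice,
$$2\tau(R^2)\ge\langle(T_A-T_{A+tS})\tilde F_1,F_2\rangle
=t\langle SX,Y\rangle-t^2\langle T_{A+tS}SX,SY\rangle\ge(ct-Ct^2)\tau^2.$$
Fix $t$ small. ∎

Now put $\kappa=\alpha_0+(d-2)/2$ and $f(R)=\sup_{1\le s\le R}s^\kappa\tau(s)$. Since (5) holds for all $\alpha<\alpha_0$, we have $f(R)=O(R^\epsilon)$ for every $\epsilon>0$.

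Suppose $f$ is unbounded. Whenever $f(R)>2f(4)$, choose $s\le R$ with $s^\kappa\tau(s)\ge f(R)/2$. Then $s>4$ and $\tau(s/2)\le2^{\kappa+1}\tau(s)$. Lemma 5 gives $f(R^2)\ge c_1f(R)^2$, with $c_1$ independent of $R$.

Take such an $R$ with $c_1f(R)\ge2$. Iteration gives $c_1f(R^{2^k})\ge2^{2^k}$, which contradicts subpolynomial growth. So $f$ is bounded, and (5) holds at $\alpha_0$. ∎

## 3. Proof of Theorem 3

Write $|v|_{x,r}=(|B_r|^{-1}\int_{B_r(x)}v^2)^{1/2}$.

**Step 1: $u^+$ and $u^-$ are subsolutions.** Let $0\le\eta\in C_c^\infty(B_1)$ and $\zeta=\eta\min(u^\pm/\epsilon,1)$. For small $|t|$, the functions $u+t\zeta$ and $u$ have the same positivity set. Hence $\int A\nabla u^\pm\cdot\nabla\zeta=0$, and so
$$\int\min(u^\pm/\epsilon,1)\,A\nabla u^\pm\cdot\nabla\eta\le0.$$
Let $\epsilon\to0$. Local boundedness and Caccioppoli's inequality now give
$$\sup_{B_{r/2}(x)}|u|+D(u;x,r/2)\le C|u|_{x,r}.\tag{8}$$

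**Step 2: case 1 and the logarithmic bound.** We use the telescoping sum familiar from Schauder theory. Fix $x\in B_{3/4}$ and $r\le1/8$, and put $r_j=2^{-j}r$. Let $h_j$ be the $A$-harmonic function in $B_{r_j}(x)$ with the boundary values of $u$. Minimality gives $\lambda\int|\nabla(u-h_j)|^2\le\int_{B_{r_j}(x)}|\varphi|$. Thus
$$D(u-h_j;x,r_j)\le CMr_j^\beta,\qquad D(h_j-h_{j-1};x,r_j)\le CMr_j^\beta.\tag{9}$$
On $B_{r_k}(x)$ write $u=h_0+\sum_{j=1}^k(h_j-h_{j-1})+(u-h_k)$. Applying $(H_\alpha)$ once to each $A$-harmonic term gives
$$D(u;x,r_k)\le C2^{-k\alpha}D(u;x,r)+CM\sum_{j=0}^k2^{-(k-j)\alpha}r_j^\beta.$$
Take $r=1/8$ and use (8). For $s\le1/8$ we obtain $D(u;x,s)\le CNs^\gamma$ if $\alpha\ne\beta$, and $D(u;x,s)\le CNs^\gamma\log(1/s)$ if $\alpha=\beta$. Morrey's lemma proves case 1 and the logarithmic bound.

The same argument works in every interior ball. So $u$ is continuous in $B_1$ and $A$-harmonic in $\{u\ne0\}$.

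**Step 3: reduction to zeros of $u$.** From now on $\alpha=\beta$. It suffices to prove
$$D(u;z,s)\le CNs^\alpha\qquad\text{if }z\in B_{3/4},\ u(z)=0,\ s\le1/8.\tag{10}$$
Indeed, let $x\in B_{5/8}$ and $\delta=\min(\operatorname{dist}(x,\{u=0\}),1/16)$. If $\delta\le s<1/16$, then $B_s(x)\subset B_{2s}(z)$ for some zero $z\in B_{3/4}$, so $D(u;x,s)\le CNs^\alpha$. For $s=1/16$ use (8). For $s<\delta$ use $(H_\alpha)$ in $B_\delta(x)$. Morrey's lemma then applies.

Fix such a zero $z$ and $r\le1/8$. Construct $h_j$ with centre $z$, and put $h=h_0$ and $\omega=Nr^\alpha$. By (9), Poincaré's inequality and local boundedness, $|h_j(z)-h_{j-1}(z)|\le CMr_j^\alpha$. By the maximum principle, $h_j(z)\to u(z)=0$. Hence
$$|h(z)|+|u-h|_{z,r}\le C\omega.\tag{11}$$
It remains to show
$$\operatorname{osc}_{B_{r/4}(z)}h\le C\omega.\tag{12}$$
Then (8) and (11) give $D(u;z,r/8)\le C\omega$. This is (10) for $s\le1/64$, and larger $s$ are covered by (8).

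**Step 4: cases 2 and 3.** In case 2, $h$ has one sign, and (12) follows from (11) and Harnack's inequality.

In case 3 we use [T, Theorem 1.1]. It states that if $u_1,u_2$ are continuous nonnegative $H^1$ subsolutions in a disc centred at $z$, with $u_1u_2=0$ and $u_1(z)=u_2(z)=0$, then
$$r^{-4\sqrt{\lambda/\Lambda}}\prod_{i=1}^2\int_{B_r(z)}A\nabla u_i\cdot\nabla u_i$$
is nondecreasing. Thus $D(u^+;z,r)D(u^-;z,r)\le C\omega^2$. Suppose $D(u^-;z,r)\le C\omega$; the other case is symmetric.

Let $m$ be the mean of $u^-$ on $B_r(z)$. By Poincaré's inequality and (11), $|h^--m|_{z,r}\le C\omega$. Since $(h+m)^-=(h^--m)^+$ is a subsolution, $h+m\ge-C\omega$ in $B_{r/2}(z)$.

There is also a point $y\in B_{r/4}(z)$ with $h^-(y)\ge m-C\omega$. If $h(y)<0$, then $h(y)+m\le C\omega$. Otherwise $m\le C\omega$, and so $h(z)+m\le C\omega$. In either case, Harnack's inequality for $h+m+C\omega$ gives (12). ∎

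## 4. Proof of Theorem 4

We construct an operator with a solution $h$ of order $|x|^\alpha$ that is constant on one ball at each of a geometric sequence of scales. A point charge in each ball adds a definite multiple of $h$ at all smaller scales. Truncating the singularities then produces a minimizer.

### 4.1. The background operator

Let $\theta=x/|x|$ and $a=(d-1)/(\alpha(\alpha+d-2))\ge1$. Modifying Meyers' radial example, put
$$A_0\xi\cdot\xi=|\xi|^2+(a-1)(\theta\cdot\xi)^2+\sum_{2\le i<j\le d}(\theta_i\xi_j-\theta_j\xi_i)^2,\qquad h_0=|x|^{\alpha-1}x_1.$$
In polar coordinates $L_{A_0}=a(\partial_r^2+\frac{d-1}r\partial_r)-r^{-2}\mathcal S$, where
$$\mathcal S=-\Delta_{\mathbb S^{d-1}}-\sum_{2\le i<j\le d}(x_i\partial_j-x_j\partial_i)^2.$$
The self-adjoint operator $\mathcal S$ preserves each space of spherical harmonics and dominates $-\Delta_{\mathbb S^{d-1}}$. Also $\mathcal S\theta_1=(d-1)\theta_1$, while $\mathcal S\theta_i=(2d-3)\theta_i$ for $i\ge2$. So its first nonzero eigenvalue $d-1$ is simple.

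Thus $h_0$ is $A_0$-harmonic, and $\nabla h_0\ne0$ off the origin. Define
$$\ell(v)=\int_{\partial B_{1/2}}vh_0\Big/\int_{\partial B_{1/2}}h_0^2.$$
Separation of variables and local boundedness give $\alpha'>\alpha$ such that
$$|v-v(0)-\ell(v)h_0|\le C|x|^{\alpha'}\tag{13}$$
for every $A_0$-harmonic $v\in H^1(B_{1/2})$ with $|v|\le1$.

### 4.2. A solution that vanishes on a ball

The next lemma is a version of the counterexamples to unique continuation of Pliś, Miller [Mi] and Mandache, and uses their method of alternating frequencies. We prove it because we need this exact form. Let $\mathbb T=\mathbb R/2\pi\mathbb Z$.

**Lemma 6.** *On $\mathbb R_t\times\mathbb T^2_\xi$ there are a smooth function $w$ and a Hölder continuous, uniformly elliptic, symmetric $2\times2$ matrix $Q$ with*
$$w_{tt}+\operatorname{div}_\xi(Q\nabla_\xi w)=0.$$
*Moreover, $Q=I$ for $|t|\ge2$, $w=e^{-t}\cos\xi_1$ for $t\le-2$, and $w=0$ for $t\ge1$.*

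*Proof.* For $0\le t<1$ put $s=1/(1-t)$, so that $\partial_t=s^2\partial_s$. For $n\ge1$ let $\phi_n=n^5\xi_1$ if $n$ is odd, and $\phi_n=n^5\xi_2$ if $n$ is even. For a large constant $\kappa$ put
$$f_n=\exp\big(-\kappa[s^4+n(s-n)^2]\big),\qquad I_n=\{s\ge1:|s-n|\le3/4\}.$$
Then $\partial_tf_n=-\kappa p_nf_n$, where $p_n=s^2(4s^3+2n(s-n))$. On $I_n$ we have $p_n\ge s^5\ge(n/2)^5$, and $p_n/(4n^5)=1+O(1/n)$ in $C^2(I_n)$. For large $\kappa$, therefore,
$$\sigma_n:=\frac{\partial_t^2f_n}{n^{10}f_n}=\frac{\kappa^2p_n^2-\kappa s^2\partial_sp_n}{n^{10}}$$
satisfies $\sigma_n\ge c\kappa^2$ and $\|\sigma_n-16\kappa^2\|_{C^1(I_n)}\le C\kappa^2/n$.

Let $Q^0(s)$ be diagonal, with first entry $\sigma_n$ on $I_n$ for odd $n$ and second entry $\sigma_n$ on $I_n$ for even $n$. Interpolate linearly across the gaps, and keep the second entry constant on $[1,5/4]$. Then
$$Q^0\ge c\kappa^2I,\qquad|Q^0-16\kappa^2I|\le C_\kappa(1-t),\qquad|\partial_tQ^0|\le C_\kappa/(1-t).$$
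So $Q^0$ is $C^{1/2}$ up to $t=1$.

Take $\chi\in C_c^\infty(-3/4,3/4)$ equal to $1$ on $[-2/3,2/3]$, and set
$$w=\sum_{n\ge1}\chi(s-n)f_n\cos\phi_n.$$
Then $w_{tt}+\operatorname{div}_\xi(Q^0\nabla_\xi w)=\sum\varrho_n\cos\phi_n$, where
$$\varrho_n=f_n\,\partial_t^2[\chi(s-n)]+2\,\partial_tf_n\,\partial_t[\chi(s-n)].$$
These errors are supported on the disjoint intervals where $2/3\le|s-n|\le3/4$. On such an interval, $|s-m|\le1/3$ for a neighbour $m=n\pm1\ge1$. There
$$w=f_m(\cos\phi_m+\epsilon\cos\phi_n),\qquad\epsilon=\chi(s-n)f_n/f_m,\qquad f_n/f_m\le e^{-2\kappa n/9}.$$

Name the angular variables $(x,y)$ so that $\phi_m=kx$ and $\phi_n=ly$. Define a symmetric matrix $\Gamma$ by
$$\Gamma_{11}=\frac{2\epsilon\sin^2ly-\cos kx\cos ly}{k^2},\qquad\Gamma_{12}=-\frac{2\sin kx\sin ly}{kl},\qquad\Gamma_{22}=0.$$
Then
$$\Gamma\nabla(\cos kx+\epsilon\cos ly)=\big(k^{-1}\sin kx\cos kx\cos ly,\ 2l^{-1}\sin^2kx\sin ly\big),$$
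which has divergence $\cos ly$. So the equation holds if we put $Q=Q^0-(\varrho_n/f_m)\Gamma$ on these intervals and $Q=Q^0$ elsewhere. The correction and its first derivatives are $O((\kappa n)^Ce^{-2\kappa n/9})$. For large $\kappa$ it preserves ellipticity and Hölder continuity.

As $t\to1$, $w$ and all its derivatives tend to zero. For $t\ge1$ set $w=0$, and interpolate $Q$ to $I$ on $[1,2]$.

Near $t=0$ we have $w=f_1\cos\xi_1$, with $f_1,\partial_t^2f_1>0>\partial_tf_1$. Extend $f_1$ smoothly to a function $f$ on $t\le0$ with $f,f''>0$ and $f=C_0e^{-t}$ for $t\le-2$. This is possible for large $C_0$, since then $f'(-2)<\frac12(f(0)-f(-2))<f'(0)$. For $t\le0$ take $w=f\cos\xi_1$ and $Q$ diagonal, with $Q_{11}=f''/f$ and $Q_{22}$ interpolated to $1$. Finally divide $w$ by $C_0$. ∎

We now insert this solution into $(A_0,h_0)$. Embed $\mathbb T^{d-2}$ as a hypersurface of $\{x_1=0,\ |x|>1\}$, with tubular coordinates $(y_2,z)$, $z\in\mathbb T^{d-2}$. Extend them to be constant along the flow of $A_0\nabla h_0$, and put $y_1=h_0$.

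Near the torus, $(y_1,y_2,z)$ are coordinates. In them the Dirichlet form has a matrix $\hat A$ with $\hat Ae_1=\omega e_1$, $\omega>0$. The equation for $h_0$ says $\partial_{y_1}\omega=0$. Replacing $y_2$ by $\int_0^{y_2}\omega$, we arrange $\omega=1$.

Let $\mathcal T\subset\{|x|>1\}$ be a thin closed tube around the torus. Pointwise convex combinations of $\hat A$ and $I$ also fix $e_1$, so they keep $y_1$ a solution. After a modification inside $\mathcal T$, we may thus assume $\hat A=I$ for $|y|\le\varepsilon e^4$, for some small $\varepsilon$.

Put $y_1+iy_2=\varepsilon e^{-t+i\xi_1}$ and $\xi_2=z_1$. In these coordinates $h_0=\varepsilon e^{-t}\cos\xi_1$, and the Dirichlet integrand is
$$v_t^2+v_{\xi_1}^2+\varepsilon^2e^{-2t}|\nabla_zv|^2.$$
Replace $h_0$ by $\varepsilon w$ for $t\ge-3$, and make three changes to the coefficients.

- On $|t|\le2$, use the integrand $v_t^2+Q\nabla_\xi v\cdot\nabla_\xi v+\sum_{i\ge2}v_{z_i}^2$.
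- On $2\le|t|\le3$, where $w$ does not depend on $z$, interpolate the coefficient of $|\nabla_zv|^2$.
- Inside $\{t>3\}$, where $w=0$, modify the matrix smoothly so that in the original coordinates it equals $I$ on a ball $Z$. Let $y_0$ be its centre.

We obtain a uniformly elliptic $A_1$, locally Hölder continuous off the origin, and an $A_1$-harmonic $h_1$, smooth off the origin, with
$$(A_1,h_1)=(A_0,h_0)\text{ outside }\mathcal T,\qquad(A_1,h_1)=(I,0)\text{ on }Z.$$

### 4.3. Two adjustments

For uniformly elliptic $A$ on $\mathbb R^d$, let $G_A$ be the Green function. It is symmetric and comparable to $|x-y|^{2-d}$, with constants depending only on $d$ and the ellipticity [LSW]. Define $g_A\in\dot H^1$ by
$$\int A\nabla g_A\cdot\nabla\psi=\ell(\psi)\qquad(\psi\in\dot H^1).$$
Then $g_A(y)=\ell(G_A(\cdot,y))$ for $|y|>1/2$.

**First we arrange that $g_{A_1}(y_0)<0$.** The set $E=\{|x|>1/2\}\setminus\mathcal T$ is connected, since the torus has codimension two. On $E$, both $g=g_{A_1}$ and $G=G_{A_1}(\cdot,y_0)$ are $A_0$-harmonic, hence real analytic. Both tend to zero at infinity.

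Neither vanishes identically on $E$. This is clear for $G$. If $g$ did, take $\psi=\eta h_0$, with $\eta\in C_c^\infty(B_1)$ equal to $1$ on $B_{3/4}$. We would get $1=\ell(\psi)=\int_{B_{1/2}}A_0\nabla g\cdot\nabla h_0=0$.

Suppose $v\in\{g,G\}$ had $\nabla v$ parallel to $\nabla h_0$ on an open subset of $E$. Locally $v=\Phi(h_0)$, and the equation forces $\Phi''=0$. By analyticity $v=c_0+c_1h_0$ on $E$, and decay at infinity gives $v=0$, a contradiction.

So at some point of $E\cap\{|x|>1\}$ neither gradient is parallel to $\nabla h_0$. Choose a smooth field $V\perp\nabla h_0$, supported near that point, with $\int(V\cdot\nabla g)(V\cdot\nabla G)\ne0$. For $s\ge0$, $h_1$ is also harmonic for $A_1+sV\otimes V$. The corresponding function $g_s$ tends to $g$ in $\dot H^1$ as $s\to0$. Hence, for small $s>0$,
$$g_s(y_0)-g(y_0)=-s\int(V\cdot\nabla g_s)(V\cdot\nabla G)\ne0.$$
Replacing $A_1$ by $A_1+sV\otimes V$ if necessary, we have $g_{A_1}(y_0)\ne0$.

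The reflection $x_1\mapsto-x_1$ preserves $A_0$ and changes the signs of $h_0$ and $\ell$. Reflecting the construction and negating $h_1$ if necessary, we may assume
$$g_{A_1}(y_0)=-2b<0.\tag{14}$$
Fix $R$ such that all modifications lie compactly inside $\mathcal A=\{1<|x|<R\}$.

**Next we shift the value of $h_1$ on $Z$.** Take $\zeta\in C_c^\infty(\mathcal A)$ equal to $1$ near $\mathcal T$, and put $h^\delta=h_1+\delta\zeta$. On $\operatorname{supp}\nabla\zeta$ we have $\nabla h_1=\nabla h_0\ne0$. There, with $p=\nabla h^\delta$ and $F=A_1\nabla h_1$, use the BFGS update
$$A^\delta=A_1-\frac{A_1p\otimes A_1p}{A_1p\cdot p}+\frac{F\otimes F}{F\cdot p}.$$
Elsewhere put $A^\delta=A_1$. For small $\delta$, the difference $A^\delta-A_1$ is smooth and $O(\delta)$ in $C^1$. Since $A^\delta\nabla h^\delta=A_1\nabla h_1$, the function $h^\delta$ is $A^\delta$-harmonic. On $Z$ we have $(A^\delta,h^\delta)=(I,\delta)$.

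### 4.4. The operator

Let $\rho\le1/(8R)$ and $\delta_*>0$ be small. Put $r_k=\rho^k$, and let $\delta_k\in[0,\delta_*]$ be any sequence. For $k\ge1$ define
$$A(x)=A^{\delta_k}(x/r_k),\qquad h(x)=r_k^\alpha h^{\delta_k}(x/r_k)\qquad\text{on }r_k\mathcal A,$$
and put $(A,h)=(A_0,h_0)$ elsewhere. Then $|h|+|x||\nabla h|\le C|x|^\alpha$. A point has zero capacity, so $h$ is $A$-harmonic on all of $\mathbb R^d$.

In $B_1$, the rescaled pair $(A(r_k\cdot),r_k^{-\alpha}h(r_k\cdot))$ has the same form, with a shifted sequence. The constants in the next lemma are independent of $\rho$ and $(\delta_k)$.

**Lemma 7.** *There is $C_1$ such that the following holds whenever $\vartheta:=C_1\rho^{\alpha'-\alpha}\le1/2$. If $v$ is $A$-harmonic in $B_1$ and $|v|\le1$, then there is a number $m$ with $|m-\ell(v)|\le C\vartheta$ and*
$$\sup_{B_{Rr_k}}|v-v(0)-mh|\le C\vartheta^kr_k^\alpha\qquad(k\ge1).$$

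*Proof.* Let $v_0$ be the $A_0$-harmonic function in $B_{1/2}$ with the boundary values of $v$. Put
$$W_0=v_0-v_0(0)-\ell(v)h_0,\qquad W=v-v_0(0)-\ell(v)h.$$
These are $A_0$-harmonic and $A$-harmonic respectively, with the same trace on $\partial B_{1/2}$. Since $A=A_0$ outside $B_{R\rho}$, the energy estimate, Caccioppoli's inequality and (13) give
$$\|\nabla(W-W_0)\|_{B_{1/2}}\le C\|\nabla W_0\|_{B_{R\rho}}\le C\rho^{\alpha'+(d-2)/2}.$$
Hardy's inequality and (13) give $\|W\|_{B_{2R\rho}}\le C\rho^{\alpha'+d/2}$. So $|W|\le C_1\rho^{\alpha'}=\vartheta\rho^\alpha$ in $B_{R\rho}$.

Apply the same argument to $W(\rho\,\cdot)/(\vartheta\rho^\alpha)$, and iterate. This yields numbers $c_k,m_k$ with
$$m_1=\ell(v),\qquad|m_{k+1}-m_k|\le C\vartheta^k,\qquad\sup_{B_{Rr_k}}|v-c_k-m_kh|\le\vartheta^kr_k^\alpha.$$
Take $m=\lim m_k$, and evaluate at $0$ to replace $c_k$ by $v(0)$. ∎

Define the potentials $P_j=r_j^{d-2+\alpha}G_A(\cdot,r_jy_0)$. The function
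$$r_j^{-\alpha}P_j(r_j\cdot)=G_{A(r_j\cdot)}(\cdot,y_0)$$
is a solution in $B_1$, bounded there by $C$. The value of $\ell$ on it is $g_{A(r_j\cdot)}(y_0)$.

The difference $A(r_j\cdot)-A_1$ is uniformly bounded, and is $O(\delta_*)$ on $\{R\rho<|x|<1/\rho\}$. Hence
$$\|\nabla(g_{A(r_j\cdot)}-g_{A_1})\|\le C\|(A(r_j\cdot)-A_1)\nabla g_{A_1}\|\to0$$
as $\rho,\delta_*\to0$, uniformly in $j$ and $(\delta_k)$. Both functions are harmonic in $Z$, so their values at $y_0$ converge as well.

By (14) and Lemma 7, we can now fix $\rho$ and $\delta_*$ so that, for every sequence $(\delta_k)$, there are $b_j\in[b,3b]$ with
$$|P_j-P_j(0)+b_jh|\le C2^{j-k}r_k^\alpha\quad\text{in }B_{Rr_k},\qquad k>j.\tag{15}$$

**The matrix $A$ satisfies $(H_\alpha)$.** Lemma 7 and its rescalings give $\operatorname{osc}_{B_s}v\le C(s/r)^\alpha\operatorname{osc}_{B_r}v$ for solutions in $B_r$. This gives $(H_\alpha)$ for balls centred at $0$. On $B_{|x|/2}(x)$ the coefficients obey a scale-invariant Hölder bound, so Schauder theory gives the estimate there with exponent $1$. This covers $|x|>r/4$. If $|x|\le r/4$, combine the two cases along
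$$B_s(x)\subset B_{|x|/2}(x)\subset B_{2|x|}\subset B_{r/2}\subset B_r(x)$$
when $s\le|x|/2$, and along $B_s(x)\subset B_{3s}\subset B_{r/2}$ when $|x|/2<s\le r/6$. The case $s>r/6$ is trivial.

### 4.5. The minimizer

For a large constant $T$, put $n=T/\delta_*$ and $\delta_k=T/(n+k)$. Define
$$U=nh-\sum_{j\ge1}(P_j-P_j(0)),\qquad N_k=n+\sum_{j<k}b_j\asymp n+k.$$
We have $P_j(0)\le Cr_j^\alpha$. For $j>k$ we also have $P_j\le Cr_j^\alpha$ on $r_k\overline{\mathcal A}$. Together with (15), this gives
$$U=N_kh-P_k+O(r_k^\alpha)\qquad\text{on }r_k\overline{\mathcal A},\tag{16}$$
uniformly in $k$ and $T$. On $Z$, therefore,
$$U_k(x):=r_k^{-\alpha}U(r_kx)=N_k\delta_k-c_d|x-y_0|^{2-d}+H_k(x).$$
Here $c_d|x|^{2-d}$ is the Newtonian kernel, $N_k\delta_k\asymp T$, and $H_k$ is harmonic. By (16) and the maximum principle, $|H_k|\le C$ in $Z$. So $|\nabla H_k|\le C$ on the concentric ball $Z'$ of half the radius.

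Fix $T$ large. At the zeros of $U_k$ in $Z'$ we have $|x-y_0|\asymp T^{-1/(d-2)}$, and the gradient of the Newtonian term dominates $\nabla H_k$. Hence
$$K_k=r_k\{x\in Z':U_k(x)\le0\}$$
is the closure of a smooth domain, star-shaped about $r_ky_0$. With constants now depending on $T$, but not on $k$,
$$\nu\cdot(x-r_ky_0)\ge cr_k,\qquad|\nabla U|\le Cr_k^{\alpha-1}\qquad\text{on }\partial K_k,\tag{17}$$
where $\nu$ is the outer normal.

Put $\tilde P_k=P_k+U1_{K_k}$. The singularities at $r_ky_0$ cancel, and $\tilde P_k$ is continuous. The expansion of $U_k$ and the Green function bounds give
$$|\tilde P_k|\le Cr_k^\alpha,\qquad\|\nabla\tilde P_k\|\le Cr_k^{\alpha+(d-2)/2},\qquad-L_A\tilde P_k=\mu_k:=|\nabla U|\,\mathcal H^{d-1}|_{\partial K_k}.$$
So the series
$$u=nh-\sum_k(\tilde P_k-P_k(0))$$
converges uniformly and in $H^1(B_1)$. We have $u=0$ on $K=\bigcup K_k$ and $u=U$ elsewhere. Also $u(0)=0$ and $L_Au=\mu:=\sum\mu_k$.

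Let $\psi\in H^1_0(B_1)$. Apply the divergence theorem to $(x-r_ky_0)\psi^+$ on $K_k$, and use (17). Summing over $k$ gives
$$2\int\psi\,d\mu\le C\int_{K\cap\{\psi>0\}}|x|^{\alpha-1}\Big(|\nabla\psi|+\frac{|\psi|}{|x|}\Big).$$
Take $\varphi=C_*|x|^{2\alpha-2}1_K$ with $C_*$ large. By the inequalities of Young and Hardy, the right side is at most $\int A\nabla\psi\cdot\nabla\psi+\int\varphi1_{\{\psi>0\}}$. Since $u=0$ wherever $\varphi\ne0$,
$$J(u+\psi)-J(u)=\int A\nabla\psi\cdot\nabla\psi-2\int\psi\,d\mu+\int\varphi1_{\{\psi>0\}}\ge0.\tag{18}$$
Thus $u$ is a minimizer.

Finally, $h(r_ke_1)=r_k^\alpha$, so (16) gives $u(r_ke_1)\ge(ck-C)r_k^\alpha$. Since $k\asymp\log(1/r_k)$, this proves Theorem 4. ∎

## 5. Optimality of the exponent in Theorem 1

Taking $\varphi=0$ excludes exponents above $\alpha_0$.

To exclude exponents above $\beta$, take $A=\lambda I$ and $\varphi=C_*\rho^{2\beta-2}1_{B_\rho}$, with $\rho$ small. The norm $\|\varphi\|_{L^{q,\infty}}$ does not depend on $\rho$. Set
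$$u=\rho^\beta\big(1-(\rho/|x|)^{d-2}\big)^+,\quad L=1\qquad(d\ge3),$$
$$u=\rho^\beta L^{-1/2}\log^+(|x|/\rho),\quad L=\log(1/\rho)\qquad(d=2).$$
Then $\mu=L_Au$ is a measure on $\partial B_\rho$ with density $c\rho^{\beta-1}L^{-1/2}$. For $\psi\in H^1_0(B_1)$,
$$\int_{\partial B_\rho}\psi^+\le C\int_{B_\rho\cap\{\psi>0\}}\Big(|\nabla\psi|+\frac{|\psi|}\rho\Big),\qquad\rho^{-2}\int_{B_\rho}\psi^2\le CL\int_{B_1}|\nabla\psi|^2.$$
Young's inequality gives (18), with $C_*$ independent of $\rho$. So $u$ is a minimizer.

As $\rho\to0$, we have $\|u\|_{L^2(B_1)}\to0$, while
$$[u]_{C^{\beta'}(B_{1/2})}\ge c\rho^{\beta-\beta'}L^{-1/2}\to\infty\qquad\text{for every }\beta'>\beta.$$
This completes the proof of Theorem 1. For $d\ge3$ we also have $[u]_{C^\beta(B_{1/2})}\ge c$, so the additive term in $\varphi$ cannot be dropped. ∎
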